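\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\OG}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\nef}{\mathcal N}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\half}{\tfrac12}
\newcommand{\theL}{II_{1,25}}

\begin{document}

\title[Quartic surfaces with at most 14 nodes]{Quartic surfaces with at most 14 nodes:\\ The automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

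\begin{abstract}
For every $n\le 14$, and for each of the $31$ irreducible families that occur, we find finitely many generators and defining relations for the group of birational automorphisms of a very general complex quartic surface with $n$ nodes. The proofs use no machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X\subset\PP^3$ be a complex quartic surface whose singular locus consists of $n\ge1$ nodes, and let $Y$ be its minimal resolution. The birational automorphisms of $X$ are the automorphisms of the $K3$ surface $Y$. By the classification begun by Rohn and completed by Catanese~\cite{Catanese}, these quartics form $33$ irreducible families: one for $n=16$, one for $n=15$, and $31$ for $n\le14$. We make a single assumption, which holds for a very general member of each family:
\begin{equation}\label{eq:general}
\text{the Picard lattice $S$ of $Y$ has rank $n+1$.}
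\end{equation}

For $n=16$, generators of $\Aut(Y)$ were found by Kondo~\cite{Kondo}; see also Ohashi~\cite{Ohashi}. For $n=15$, Dolgachev and Shimada~\cite{DS} obtained generators and defining relations by a computer calculation, and proposed the problem of calculating $\Aut(Y)$ for $n\le14$. We solve this problem for all $31$ families. The generators are given in Theorem~\ref{thm:gens} and the relations in Theorem~\ref{thm:rels}. Theorem~\ref{thm:Gamma} gives a more compact description, by an exact sequence
\[
1\to\Aut(Y)\to W\rtimes\Theta\to F\to1 .
\]
Here $F$ is an orthogonal or symplectic group over $\F_2$, and $W$ is an explicit Coxeter group. The group $\Theta$ is finite for $n\le12$, and is an infinite amalgam of two finite groups for $n=13,14$. For $n=14$ everything is expressed by the $35$ lines of $\PP^3(\F_2)$, and a fundamental domain of $\Aut(Y)$ consists of $20$ congruent polyhedra. For $n\le8$ we obtain the abstract groups in closed form (Corollary~\ref{cor:small}).

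Our generators are given by their action on $S$, and we do not claim that the presentations are minimal. In contrast with the cases $n=15,16$, it is not always possible to generate $\Aut(Y)$ by involutions (Proposition~\ref{prop:noinv}). The hypothesis on Hodge isometries made in~\cite[Condition~(iii)]{DS} turns out to follow from~\eqref{eq:general} for all $n$ (Lemma~\ref{lem:Hodge}).

We write $S$ as the orthogonal complement of a root in a $2$-elementary lattice $N$. The chambers of all the lattices $N$ that occur are faces of five polyhedra, and Borcherds' method~(\cite{Bor1},~\cite{Bor2}) makes it possible to list the walls of these by hand. The lattices of rank $18$ used in this step were studied in~\cite{Bor3}, and the chambers of many other $2$-elementary lattices are computed by Alexeev~\cite{Alexeev}. The passage from $N$ to $S$ follows the description of centralizers of reflections by Brink~\cite{Brink} and Allcock~\cite{AllcockC}. Two special cases are close to classical results. If $X$ has no even set of nodes, then the group $\OG(S)$ was determined by Vinberg~\cite{Vinberg}. If $X$ is a $10$-nodal symmetroid, we meet the Coxeter group of type $T_{2,4,6}$, known from the work of Coble~\cite{Coble}, Cossec--Dolgachev~\cite{CD} and Allcock~\cite{AllcockE} on symmetroids and nodal Enriques surfaces.

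Section~\ref{sec:prelim} collects facts on $2$-elementary lattices. In Section~\ref{sec:Borcherds} we determine the five polyhedra, and in Section~\ref{sec:Picard} we relate them to nodal quartics. The main theorems are stated and proved in Section~\ref{sec:Aut}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Lattices and chambers}
For an even lattice $L$ we write $A_L=L^\vee/L$, with its quadratic form $q_L$ and bilinear form $b_L$. Root lattices are negative definite. If $L$ is hyperbolic, that is, of signature $(1,*)$, we fix a positive cone and denote its stabilizer by $\OG(L)'$. Isometries act from the left, and $s_v$ is the reflection in $v$.

Suppose that $L$ is $2$-elementary, that is, $2A_L=0$. There is a unique $\chi_L\in A_L$ with $b_L(\chi_L,x)\equiv q_L(x) \bmod \Z$ for all $x$. By Nikulin~\cite[\S3.6]{Nikulin}, the form $q_L$ is determined by $\dim A_L$, the signature modulo $8$, and whether $\chi_L=0$. If $L$ is indefinite, these data and the signature determine $L$.

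A \emph{short root} is a vector $v\in L$ with $v^2=-2$. It is \emph{split} if $v/2\in L^\vee$, and then $L=\Z v\oplus v^\perp$. A \emph{long root} is a vector $v\in L$ with $v^2=-4$ and $v/2\in L^\vee$. For $v$ long or split, $\bar v\in A_L$ is the class of $v/2$, and $v$ is \emph{characteristic} if $\bar v=\chi_L$.

Let $L$ be hyperbolic, and let $R(L)$ be the group generated by the reflections in all roots. The mirrors divide the positive cone into \emph{chambers}. Let $C$ be a chamber, $G$ its stabilizer in $\OG(L)'$, and $\Pi$ its set of simple roots, so that $C$ is given by $x\cdot u\ge0$ for $u\in\Pi$. We use the following standard facts; see~\cite{Vinberg},~\cite{VS}.
\begin{itemize}
\item[(C1)] $\OG(L)'=R(L)\rtimes G$, and $u\cdot v\ge0$ for distinct $u,v\in\Pi$.
\item[(C2)] Up to sign every root is positive, that is, a non-negative integral combination of simple roots. A positive root can be moved into $\Pi$ by simple reflections, each of which subtracts a positive multiple of a simple root.
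\item[(C3)] The faces of $C$ of codimension $j$ correspond to the $j$-element subsets of $\Pi$ with negative definite Gram matrix. Such a subset is a base of the system of all roots in its linear span.
\end{itemize}

\subsection{Faces of type $B$}
A subset $J\subset \Pi$ is \emph{of type $B_d$} if
\[
J=\{f_1,\ f_2-f_1,\ \dots,\ f_d-f_{d-1}\}
\]
for pairwise orthogonal short roots $f_1,\dots,f_d$.

\begin{lemma}\label{lem:face}
Let $J$ be of type $B_d$, and put $L'=J^\perp$. Suppose either that $f_1$ is split, or that $\chi_L=0$, $d\ge2$ and $L'$ is $2$-elementary. Then $C'=C\cap J^\perp$ is a chamber of $L'$, and its simple roots are
\begin{itemize}
\item[(i)] the $u\in\Pi$ orthogonal to $J$;
\item[(ii)] the split roots $u+f_d$, where $u\in\Pi$ is long and $J\cup\{u\}$ is of type $B_{d+1}$;
\item[(iii)] only in the second case, and only for $d=2,3$: the roots $2u+f_1+\dots+f_d$, where $u\in\Pi$ is short and $u\cdot f_i=1$ for all $i$.
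\end{itemize}
In the first case $L=L'\oplus\bigoplus\Z f_i$, and the stabilizer of $C'$ in $\OG(L')'$ is the stabilizer of $J$ in $G$.
\end{lemma}

\begin{proof}
By (C3), the walls of $C'$ come from those $u$ for which $J\cup\{u\}$ is a Dynkin diagram. If $u$ is not orthogonal to $J$, this diagram is $B_{d+1}$, $C_3$ or $F_4$. The last two need $u\cdot f_1=1$, which is impossible if $f_1$ is split. In each case the vector listed is a root of $L$ and a positive multiple of the projection of $u$ to $J^\perp$. Thus $C'$ is bounded by mirrors of $L'$.

No mirror of $L'$ cuts $C'$, because every root $v$ of $L'$ is a root of $L$. In the first case this holds since all $f_i$ are split. In the second case let $v$ be long, and lift $v/2$ to $v/2+y\in L^\vee$ with $y\in\sum\Z f_i/2$. As $\chi_L=0$, we have $y^2\in\Z$. Hence $y$ is an integral combination of the vectors $(f_i\pm f_j)/2\in L^\vee$, and $v/2\in L^\vee$.

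For the last assertion, extend an isometry preserving $C'$ by the identity on the $f_i$. The extension preserves $C$.
\end{proof}

\section{Borcherds' method}\label{sec:Borcherds}
\subsection{A linear form on the simple roots}
Let $\theL$ be the even unimodular hyperbolic lattice of rank $26$. By Conway~\cite{Conway}, for each chamber of $\theL$ there is a vector $\mathbf w$ such that $\mathbf w\cdot\alpha=1$ for all simple roots $\alpha$.

\begin{lemma}\label{lem:Weyl}
Let $1\le k\le4$, and let $\Lambda$ be an even $2$-elementary hyperbolic lattice of rank $18$ with $\chi_\Lambda=0$ and $\dim A_\Lambda=16-2k$. For each chamber of $\Lambda$ there is a linear form $\lambda$ with value $1$ on the long simple roots and $2^{3-k}$ on the short simple roots.
\end{lemma}

\begin{proof}
Consider first a lattice $L$ of the same kind with $\dim A_L=2j$, where $1\le j\le4$. Let $R$ be the overlattice of $E_8(2)$ given by an isotropic subgroup of order $2^{4-j}$. Then $q_R\cong-q_L$, so $L$ and $R$ are orthogonal complements in $\theL$. Each class of odd square in $A_{E_8(2)}=E_8/2E_8$ contains exactly two vectors of square $-1$. Hence each class of odd square in $A_R$ contains exactly $2^{5-j}$ of them.

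Let $\alpha$ be a root of $\theL$ whose projection $\alpha_L$ has negative square. This square is an integer, so either $\alpha$ is a short root of $L$, or $2\alpha_L$ is a long root of $L$. Each long root arises from exactly $2^{5-j}$ roots $\alpha$. In particular, a chamber $C$ of $L$ lies in a chamber of $\theL$. Let $\mathbf w$ be the corresponding vector.

Let $u$ be a simple root of $C$. The roots $\alpha$ with $\alpha_L\in\Q u$ are those orthogonal to a general point of the wall $C\cap u^\perp$. They form a finite root system $\Phi$, which has a base consisting of simple roots and whose span contains $u$. Therefore
\[
\mathbf w\cdot u=-\half\sum_{\alpha\in\Phi,\ \alpha>0}\alpha\cdot u .
\]
The non-zero terms are those in which $\alpha_L$ is a positive multiple of $u$. This gives $\mathbf w\cdot u=1$ for $u$ short, and $\mathbf w\cdot u=2^{5-j}$ for $u$ long.

If $k=4$, take $L=\Lambda$ and $j=4$. If $k\le3$, take $L=\Lambda^\vee(2)$ and $j=k+1$. Then the long roots of $L$ are the short roots of $\Lambda$, and the short roots of $L$ are the halves of the long roots of $\Lambda$. In both cases half of the form given by $\mathbf w$ has the required values.
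\end{proof}

\subsection{Five polyhedra}
For $0\le k\le4$, choose a map $\pi\colon\{1,\dots,11+k\}\to\F_2^k$ whose fibres over the non-zero vectors have $2^{4-k}$ elements. The fibre over $0$ then has $11,4,1,0,0$ elements, respectively. We number the fibres consecutively, starting with the one over $0$. Let $H,p_1,\dots,p_{11+k}$ be orthogonal vectors with $H^2=2$ and $p_i^2=-2$. Let $N_k$ be generated by these and by the vectors
\[
\half\sum_{\varphi(\pi(i))=1}p_i\qquad(\varphi\in(\F_2^k)^*,\ \varphi\neq0),
\]
each of which has eight terms. Then $N_k$ is even and $2$-elementary of rank $12+k$, with $\dim A_{N_k}=12-k$ and $\chi_{N_k}=\half(H+\sum p_i)\ne0$.

We write $(a;c)$ for $aH-\sum c_ip_i$. Fibres are separated by bars, exponents denote repetition, and final zeros in a fibre are omitted. A vector $(a;c)\in N_k$ is a short root if $\sum c_i^2=a^2+1$. It lies in $2N_k^\vee$ if and only if all $c_i$ are integers and $\sum c_i\pi(i)=0$. It is a long root if it lies in $2N_k^\vee$ and $\sum c_i^2=a^2+2$.

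For $k=3,4$ we regard $V=\F_2^k\setminus\{0\}$ as a projective space. For $k=4$ we index the $p_i$ by the points $x\in V$, and for $k=3$ we call the two vectors over $x$ by $p_x,p_x'$. For $Z\subset V$ put $P_Z=\sum_{x\in Z}p_x$ and $P'_Z=\sum_{x\in Z}p'_x$.

\begin{proposition}\label{prop:walls}
The lattice $N_k$ has a chamber $C_k$ whose simple roots are the following: the long roots $p_i-p_{i+1}$ with $i,i+1$ in the same fibre, the short roots $p_i$ with $i$ last in its fibre, and the roots in Table~\ref{table:roots}.
\end{proposition}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|c}
k&\text{kind}&\text{roots}&\text{number}\\ \hline
0&\text{long}&(1;1^3)&1\\
 &\text{long, char.}&(3;1^{11})&1\\ \hline
1&\text{long}&(1;1^3|0),\quad(1;1|1^2)&1+1\\
 &\text{non-split}&(1;0|(\half)^8)&1\\
 &\text{split}&(3;1^4|1^6)&1\\ \hline
2&\text{long}&(1;0|1|1|1),\quad(1;1|1^2|0|0)&1+3\\
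 &\text{non-split}&(1;0|(\half)^4|(\half)^4|0)&3\\
 &\text{split}&(3;1|1^3|1^3|1^3)&1\\ \hline
3&\text{long}&H-P_\ell&7\\
 &\text{non-split}&H-\half(P_{V\setminus \ell}+P'_{V\setminus \ell})&7\\
 &\text{split}&H-p_x-p'_x,\quad 3H-P_V-P'_\ell&7+7\\
 &\text{split, char.}&3H-P_\ell-P'_\ell-2p_x\quad(x\notin \ell)&28\\
 &\text{split, char.}&5H-P_\ell-P'_\ell-2P_{V\setminus \ell}-2p'_x\quad(x\notin \ell)&28\\ \hline
4&\text{long}&H-P_\ell&35\\
 &\text{non-split}&H-\half P_{V\setminus Q}&15\\
 &\text{split}&2H-P_Z,\quad 3H-P_{V\setminus Z}&168+168\\
 &\text{long, char.}&3H-P_Q-2p_x\quad(x\notin Q)&120
\end{array}
\]
\caption{Simple roots of $C_k$ with $a>0$. For $k=2$ the last three fibres may be permuted. Here $\ell$ is a line, $Q$ a plane, and $Z$ a set of five points with sum $0$.}\label{table:roots}
\end{table}

\begin{proof}
The lattice $N_0$ is the odd unimodular hyperbolic lattice of rank $12$ scaled by $2$, and the assertion is Vinberg's~\cite{Vinberg}. Let $k\ge1$, and put $m=2^{3-k}$ and $d=6-k$.

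\emph{Step 1: the linear form.} Let $\Lambda$ be obtained from $N_k\oplus\bigoplus_{i=1}^d\Z f_i$, where $f_i^2=-2$, by adjoining $\half(H+\sum p_i+\sum f_i)$. This vector has square $-8$, and $\Lambda$ satisfies the hypotheses of Lemma~\ref{lem:Weyl}. The roots of $\Lambda$ orthogonal to $N_k$ are the $\pm f_i$ and $\pm f_i\pm f_j$. By Lemma~\ref{lem:face}, any chamber of $N_k$ is a face of type $B_d$ of a chamber of $\Lambda$. The form $\lambda$ of Lemma~\ref{lem:Weyl} then satisfies $\lambda(f_i)=m+i-1$.

A short root $u$ of type (i) is not split in $N_k$, since otherwise $u-f_1$ would be a long root of $\Lambda$, contrary to (C3). A root $v$ of type (iii) is characteristic, since $\half(v-\sum f_i)\in\Lambda$. Hence, on a simple root $v$ of $N_k$,
\begin{equation}\label{eq:values}
\lambda(v)=1\ \ (\text{long}),\qquad \lambda(v)=m\ \ (\text{non-split}),\qquad \lambda(v)=m+d\ \ (\text{split}),
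\end{equation}
with two possible exceptions: characteristic split roots with $\lambda(v)=8$ for $k=3$, and characteristic long roots with $\lambda(v)=3$ for $k=4$.

\emph{Step 2: roots with $a\le1$.} The roots orthogonal to $H$ are the $\pm p_i$ and the $\pm p_i\pm p_j$ with $\pi(i)=\pi(j)$. Let $C_k$ be the chamber containing $H$ that corresponds to the base in the statement. Every other simple root has $a>0$, and its coordinates $c_i$ are non-negative and weakly decreasing on each fibre. The long roots with these properties and with $a=1$ are those in the table. Their mirrors are the closest to $H$ among those not containing it, so they are simple by Vinberg's algorithm~\cite{Vinberg}. Now~\eqref{eq:values} determines $\lambda$:
\[
\begin{array}{c|c|c|c|l}
k&m&m+d&\lambda(H)&\lambda(p_i)\\ \hline
1&4&9&34&12,11,10,9\,|\,11,10,\dots,4\\
2&2&6&16&6\,|\,5,4,3,2\,|\,5,4,3,2\,|\,5,4,3,2\\
3&1&4&7&\lambda(p_x)=2,\ \lambda(p'_x)=1\\
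4&1/2&5/2&5/2&1/2
\end{array}
\]
A short simple root with $a=1$ has eight coordinates $\half$ or two coordinates $1$. Roots of the first sort are non-split with $\lambda=m$. They are simple, for otherwise (C2) would give a non-split simple root with $\lambda<m$. Of the second sort, only the roots $H-p_x-p'_x$ for $k=3$ have an admissible value of $\lambda$.

\emph{Step 3: roots with $a\ge2$.} Let $v=(a;c)$ be simple with $a\ge2$. Its products with the simple roots of Step~2 are non-negative.

Let $k=1$ and $c=(z_1,\dots,z_4|y_1,\dots,y_8)$. Then $z_1+z_2+z_3\le a$, $z_1+y_1+y_2\le a$ and $\sum y_i\le2a$. Summation by parts gives
\[
\textstyle\sum\lambda(p_i)c_i\le11(z_1+z_2+z_3)+9(z_1+y_1+y_2)+\frac{11}2\sum y_i\le31a .
\]
So $\lambda(v)\ge3a$, whence $v$ is split, $c$ is integral and $a\le3$. For $a=2$ the inequalities give $\sum c_i^2\le4$, which is too small. For $a=3$ they bound $\sum c_i^2$ by $9,10,6,9$ when $z_1=0,1,2,3$, and $10$ is reached only at $c=(1^4|1^6)$.

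Let $k=2$ and $c=(z|y|y'|y'')$. Up to permutation of $y,y',y''$ the inequalities are $y_1+y'_1+y''_1\le a$, $z+y_1+y_2\le a$ and $\sum(y_i+y'_i)\le2a$. From
\[
\textstyle 5y_1+4y_2+3y_3+2y_4\le2y_1+2(y_1+y_2)+2\sum y_i
\]
we get $\sum\lambda(p_i)c_i\le14a$. So $\lambda(v)\ge2a$, and again $v$ is split and $a\le3$. For $a=2$ one of $y,y',y''$ vanishes, and $\sum c_i^2\le4$. Let $a=3$. A coordinate $3$ forces $\sum c_i^2=9$, and $z=2$ forces $\sum c_i^2\le7$. If $y_1=2$, we may assume $y''=0$, and then $\sum c_i^2\le z+2+\sum(y_i+y'_i)\le9$. Thus all coordinates are $0$ or $1$, and $\sum c_i^2=10$ gives $c=(1|1^3|1^3|1^3)$.

Let $k=3$. Adding the inequalities over all lines gives $\sum c_x\le7a/3$ and $\sum(c_x+c'_x)\le7a/2$. So $\lambda(v)\ge7a/6$, and $v$ is split. Suppose $\lambda(v)=4$, so that $a\le3$. If $a=2$, then $\sum(2c_x+c'_x)=10=2\sum c_i^2$, so $v=2H-P_Z$ with $|Z|=5$. This is impossible, as five points of $V$ never have sum $0$. If $a=3$, then $\sum\bigl((c_x-1)^2+c'_x(c'_x-1)\bigr)=0$, which gives $v=3H-P_V-P'_\ell$.

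Suppose next that $k=3$ and $\lambda(v)=8$. Then $a\le6$ and $v$ is characteristic. So $a\in\{3,5\}$, and the odd coordinates are all fourteen or the six over a line $\ell$. As $\sum c_i^2\equiv2\bmod8$, there are six. For $a=3$ we obtain $3H-P_\ell-P'_\ell-2p_x$. For $a=5$ we have $\sum c_i^2=26$ and $\sum\lambda(p_i)c_i=27$. Unless the non-zero coordinates are six $1$'s and five $2$'s, the first equation gives $\sum c_i\le14$, and then $\sum\lambda(p_i)c_i\le9+2\cdot8<27$. The second equation now shows that exactly one $c'_x$ equals $2$, as in the table.

Let $k=4$. Adding the inequalities over all planes gives $\sum c_x\le15a/4$, so $\lambda(v)\ge5a/8$. Hence $\lambda(v)\in\{5/2,3\}$ and $a\le4$. If $v$ is split, then $\sum c_x=5a-5$ and $\sum c_x(c_x-1)=(a-2)(a-3)$. For $a=2,3$ this gives the split roots in the table. For $a=4$ it gives thirteen odd coordinates, but thirteen points never have sum $0$. If $v$ is long and characteristic, then $a=3$, $\sum c_x=9$ and $\sum c_x^2=11$. So there is one coordinate $2$, and there are seven coordinates $1$, which must form a plane.

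\emph{Step 4: the converse.} Every vector in the table is a root on which $\lambda$ takes the value prescribed in Step~1. If it were not simple, then by (C2) there would be a simple root of the same kind with a smaller value. Steps 1--3 show that there is none.
\end{proof}

\subsection{Symmetries}\label{subsec:sym}
Let $\Delta_k$ be the graph whose vertices are the non-characteristic long simple roots of $C_k$, two of them being joined if their product is $2$. All other products of distinct vertices are $0$. Let $G_k$ be the stabilizer of $C_k$. We write $T_{p,q,r}$ for the tree with three arms of $p,q,r$ vertices, the centre being counted in each arm.

For $k\ge1$ the form $\lambda$ is represented by a vector of positive square, and a root is positive if and only if $\lambda$ is positive on it. So an isometry lies in $G_k$ as soon as it permutes a generating set of $N_k$ consisting of non-characteristic simple roots. Table~\ref{table:roots} now gives the following.

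\begin{itemize}
\item $\Delta_0=T_{2,3,8}$ and $G_0=1$.
\item $\Delta_1=T_{2,6,6}$. On each long arm, the last vertex has product $2$ with one non-split simple root, and the last but one with one split simple root. The exchange of the two arms preserves all products, and $G_1=\Z/2$.
\item $\Delta_2$ is obtained from $T_{3,3,3}$ by attaching two leaves to the end of each arm. Each of the two split simple roots has product $2$ with one leaf of each arm, and this divides the leaves into two triples. Each leaf has product $2$ with one non-split simple root. Two of the latter have product $1$ if their leaves lie on different arms and in different triples, and $0$ otherwise. Hence $G_2=\SSSS_3\times\Z/2$.
\item $\Delta_3$ is the incidence graph of points and lines of $\PP^2(\F_2)$, the Heawood graph. Each vertex has product $2$ with one non-split simple root. Two of the latter have product $1$ if they belong to a point and a line not through it, and $0$ otherwise. These $28$ roots generate $N_3$. Hence $G_3\cong\mathrm{PGL}_2(\F_7)$ is the group of collineations and correlations.
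\item $\Delta_4$ is the graph of the $35$ lines of $\PP^3(\F_2)$, two lines being joined if they are skew. The $30$ non-split simple roots correspond to the points and planes, and generate $N_4$. Their only non-zero mutual products are $1$, for a point and a plane not through it. Hence $G_4\cong\SSSS_8$ is the group of collineations and correlations.
\end{itemize}

\section{The Picard lattice of a nodal quartic surface}\label{sec:Picard}
\subsection{The code}
Let $h\in S$ be the class of a plane section, and $E_1,\dots,E_n$ the classes of the exceptional curves. By~\eqref{eq:general}, $S$ is generated by these and by vectors $\half(\varepsilon h+\sum_{i\in c}E_i)$ with $\varepsilon\in\{0,1\}$. The sets $c$ that occur, the \emph{even sets}, form a binary code. Its non-zero words have weight $8$ or $16$ if $\varepsilon=0$, and $6$ or $10$ if $\varepsilon=1$; see~\cite{Catanese}. Let $k$ be the dimension of the code.

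Since $S^\vee\subset\Z h/4+\sum\Z E_i/2$, the group $2A_S$ is contained in $\langle h/2\rangle$. Since $h$ is primitive, there is $\xi\in S^\vee$ with $\xi\cdot h=1$. Then $2\xi\equiv h/2$, and $4\xi^2$ is odd. Therefore
\begin{equation}\label{eq:AS}
A_S=\langle\xi\rangle\perp B,\qquad\langle\xi\rangle\cong\Z/4,\qquad B\cong(\Z/2)^{n-2k}.
\end{equation}

\begin{lemma}\label{lem:Hodge}
For any $n\le16$, the only Hodge isometries of the transcendental lattice $T_Y$ are $\pm1$.
\end{lemma}

\begin{proof}
They form a finite cyclic group, and no element other than $1$ fixes a non-zero vector~\cite[Chapter~3]{Huybrechts}. Identify $A_{T_Y}$ with $A_S$; every isometry fixes $2\xi$. An element $g$ of odd prime order $p$ satisfies $1+g+\dots+g^{p-1}=0$, which gives the contradiction $2\xi=0$. An element $g$ of order $4$ satisfies $g^2=-1$, so $b(\xi,g\xi)=0$. But $2(g\xi-\xi)=0$, so $b(\xi,g\xi)$ has order $4$ in $\Q/\Z$, like $b(\xi,\xi)$.
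\end{proof}

From now on $n\le14$. We call $X$ \emph{even} if the set of all its nodes is an even set. By~\eqref{eq:AS} we have $n-2k+1\le\operatorname{rank}T_Y=21-n$, that is, $n\le10+k$. The words with $\varepsilon=0$ form a code of constant weight $8$ and of dimension $j\ge k-1$, whose support has $16-2^{4-j}$ elements. Three distinct non-zero words with sum $0$ have total weight at least $20$. It follows that $k\le4$, and that $n\ge6,10,12,14$ for $k=1,2,3,4$. If $X$ is even, then $n\in\{6,8,10\}$ and $k=1$. So Table~\ref{table:cases} covers all cases.

\subsection{The Torelli theorem}
Let $\nef$ be the intersection of the nef cone with the positive cone. It is a fundamental domain for the group $W(S)$ generated by reflections in $(-2)$-vectors. Let $\Gamma$ be its stabilizer, so that $\OG(S)'=W(S)\rtimes\Gamma$. Let $F$ be the isometry group of the bilinear form on $A_S[2]/\langle h/2\rangle\cong B$.

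\begin{proposition}\label{prop:Torelli}
There is an exact sequence $1\to\Aut(Y)\to\Gamma\to F\to1$.
\end{proposition}

\begin{proof}
By the Torelli theorem and Lemma~\ref{lem:Hodge}, and since $-1\ne1$ on $A_S$, the group $\Aut(Y)$ is the subgroup of $\Gamma$ acting as $\pm1$ on $A_S$ (compare~\cite[Section~3.2]{DS}). For $y\in A_S[2]$ we have $q_S(y+2\xi)=q_S(y)+1$. So an isometry of $q_S$ with trivial image in $F$ fixes $B$ pointwise, and is $\pm1$.

Let $\phi\in F$, regarded as acting on $B$. The map $y\mapsto\phi(y)+(q_S(y)-q_S(\phi y))\,2\xi$ embeds $B$ into $A_S$ and preserves $q_S$. The orthogonal complement of the image is generated by an element $\xi'$ of order $4$. The Gauss sum of the form on $\Z/4$ with value $j/4$ on a generator is $2e^{2\pi i j/8}$, so $q_S(\xi')=q_S(\xi)$. Hence $\OG(q_S)\to F$ is onto.

By~\cite[Theorem~1.14.2]{Nikulin}, the map $\OG(L)\to\OG(q_L)$ is onto for an even indefinite lattice $L$ with $A_L$ a $2$-group, provided that $A_L$ needs fewer than $\operatorname{rank}L$ generators or $q_L$ has a summand $q_{D_4}$. For $L=S$ the first condition holds if $k\ge1$. The second holds if $k=0$ and $n\ge3$: use $(E_1+E_2)/2$ and $(E_2+E_3)/2$. For $n\le2$ the group $F$ comes from permutations of the $E_i$. Finally, $-1$ and $W(S)$ have trivial image in $F$.
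\end{proof}

\subsection{The lattice $N$}
Let $N$ be obtained from $S\oplus\Z r$, where $r^2=-4$, by adjoining $(h+r)/2$. The vectors $(h\pm r)/2$ span the scaled hyperbolic plane $U(2)$. So $N$ is an even overlattice of $U(2)\oplus\bigoplus\Z E_i$. It is $2$-elementary, with
\[
\operatorname{rank}N=n+2,\qquad\dim A_N=n+2-2k,\qquad\chi_N=\half\textstyle\sum E_i .
\]
The vector $r$ is a long root with $r^\perp=S$. Every isometry of $S$ fixes the class of $h/2$, so $\OG(S)'$ is the stabilizer of $r$ in $\OG(N)'$. We have $\chi_N=0$ exactly when $X$ is even and $n=8$, and $\chi_N=\bar r$ exactly when $X$ is even and $n=6,10$.

For a long root $t$ put $A_t=\bar t^{\,\perp}/\langle\bar t\rangle$, with the bilinear form induced by $b_N$. From $N+\Z r/2=(S+\Z h/2)\oplus\Z r/2$ we get $A_r=A_S[2]/\langle h/2\rangle$. This space is alternating if and only if $\chi_N\in\{0,\bar r\}$. Thus
\[
F\cong\Sp_{n-2k}(\F_2)\ \text{ if $X$ is even},\qquad F\cong\OG_{n-2k}(\F_2)\ \text{ otherwise}.
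\]
Here $\OG_j(\F_2)$ is the group of the standard dot product. Its order is $|\Sp_{j-1}(\F_2)|$ for $j$ odd, and $2^{j-1}|\Sp_{j-2}(\F_2)|$ for $j$ even.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|c}
k&n&f_1,f_2,\dots&\Delta&G\\ \hline
0&1,2&p_{11},p_{10},\dots&A_n&1\\
0&3,\dots,10&p_{11},p_{10},\dots&T_{2,3,n-2}&1\\ \hline
1&7,\dots,10&p_4,p_3,p_2,p_1&T_{2,n-6,6}&1\\
1&11&&T_{2,6,6}&\Z/2\\
1&6\text{ (even)}&p_4,p_3,p_2,p_1,H-p_5-p_6&\{p_5-p_6\}&1\\
1&8\text{ (even)}&p_4,p_3,H-p_1-p_2&T_{2,3,6}&1\\
1&10\text{ (even)}&p_4&\{(1;1^3|0)\}&1\\ \hline
2&10&p_1,H-p_2-p_3&T_{2,4,4}&\Z/2\\
2&11&p_1&T_{4,4,4}&\SSSS_3\\
2&12&&\Delta_2&\SSSS_3\times\Z/2\\ \hline
3&12&H-p_x-p'_x&\Delta_3'&\SSSS_4\\
3&13&&\Delta_3&\mathrm{PGL}_2(\F_7)\\ \hline
4&14&&\Delta_4&\SSSS_8
\end{array}
\]
\caption{The data attached to $X$. The tree $\Delta_3'$ consists of the ten vertices of $\Delta_3$ at distance at most $2$ from $x$.}\label{table:cases}
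\end{table}

Put $d=10+k-n$, and take the first $d$ vectors $f_i$ in the row of Table~\ref{table:cases} that belongs to $X$. They define a set $J$ of type $B_d$ for $C_k$, with $f_1$ split. The lattice $J^\perp\subset N_k$ has the same rank and discriminant group as $N$. Its characteristic element is $\chi_{N_k}+\sum\bar f_i$, which vanishes only in the even case with $n=8$. Hence $J^\perp\cong N$.

Let $C$ be a chamber of $N$ for which $r$ is simple and $C\cap r^\perp\subset\nef$. Since all chambers are congruent, we may identify
\[
N=J^\perp\subset N_k,\qquad C=C_k\cap J^\perp .
\]
The set $\Pi$ of simple roots of $C$ and its stabilizer $G$ are then given by Proposition~\ref{prop:walls}, Section~\ref{subsec:sym} and Lemma~\ref{lem:face}.

Let $\Delta$ be the set of characteristic long roots in $\Pi$ if $r$ is characteristic, and the set of non-characteristic long roots in $\Pi$ otherwise. We join two of them if their product is $2$. The long roots in $\Pi$ are the long simple roots of $C_k$ orthogonal to $J$, and comparison with $\chi_{N_k}+\sum\bar f_i$ yields the graphs in Table~\ref{table:cases}. In every case \emph{$\Delta$ is connected and contains $r$}. It is a tree exactly when $n\le12$.

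\section{The birational automorphism group of an $n$-nodal quartic surface}\label{sec:Aut}
\subsection{Inner walls and inner faces}\label{subsec:inner}
The mirrors of $N$ other than $r^\perp$ divide $\nef$ into polyhedra, which we call \emph{tiles}. A \emph{chart} is an isometry $g\in\OG(N)'$ such that $g^{-1}r\in\Delta$ and
\[
D(g):=gC\cap r^\perp\subset\nef .
\]
Every tile is of the form $D(g)$, and $g$ is unique up to right multiplication by $G$. A face of a tile is \emph{inner} if it meets the interior of $\nef$.

For $t\in\Delta$, let $\Inn(t)$ be the set of $u\in\Pi$ of the three types below. We define an isometry $x(t,u)$ and a vertex $t*u\in\Delta$ as follows.
\begin{equation}\label{eq:types}
\begin{array}{c|l|c|c}
\text{type}&\text{condition}&x(t,u)&t*u\\ \hline
\mathrm I&u\text{ long},\ t\cdot u=2&s_us_t&u\\
\mathrm{II}&u\text{ long},\ t\cdot u=0&s_u&t\\
\mathrm{III}&u\text{ short},\ t\cdot u=2&s_{t+2u}&t
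\end{array}
\end{equation}
In each case $x(t,u)$ maps $t*u$ to $t$. Put $u^-=t$ for type I, and $u^-=u$ otherwise. Then $x(t*u,u^-)=x(t,u)^{-1}$. A \emph{cycle at $t$} is one of the following sequences of pairs.
\begin{itemize}
\item[(a)] $(t,u),(t,v),(t,u),(t,v)$, where $u\in\Inn(t)$ is of type II, $v\in\Inn(t)$ is of type II or III, and $u\cdot v=0$.
\item[(b)] $(t,u),(t,v),(t,u),(t,v),(t,u),(t,v)$, where $u,v\in\Inn(t)$ are of type II, and $u\cdot v=2$.
\item[(c)] $(t,u),(u,v),(u,t),(t,v)$, where $u,v\in\Inn(t)$ are of types I and II respectively, and $u\cdot v=0$.
\item[(d)] $(t,u),(u,v),(v,t),(v,u),(u,t),(t,v)$, where $u,v\in\Inn(t)$ are of types I and II respectively, and $u\cdot v=2$.
\end{itemize}

\begin{lemma}\label{lem:tiles}
Let $g$ be a chart and $t=g^{-1}r$. The inner walls of $D(g)$ are the walls $D(g)\cap(gu)^\perp$ with $u\in\Inn(t)$, and the tile on the other side is $D(g\,x(t,u))$. Up to starting point and orientation, the loop of tiles around an inner face of codimension $2$ crosses the walls given by one of the cycles {\rm(a)--(d)}. Conversely, every cycle at $t$ gives such a loop starting at $D(g)$.
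\end{lemma}

\begin{proof}
By (C3), the faces of $D(g)$ correspond to the negative definite subsets of $\Pi$ containing $t$. A face is inner if and only if the root system spanned by this subset has no short root orthogonal to $t$. For pairs $\{t,u\}$ this gives~\eqref{eq:types}. The chamber $x(t,u)C$ has the simple root $t$, and also the simple root $-u$ (type II) or $-u-t$ (types I and III). As $x(t,u)$ fixes $\{t,u\}^\perp$ pointwise, this chamber gives the adjacent tile.

Consider a negative definite triple $\{t,u,v\}$ with $u,v\in\Inn(t)$. If $u$ and $v$ are long, the face is inner, and the diagram is $3A_1$, $A_2+A_1$ or $A_3$. Suppose that $v$ is short. Then $u$ is long, since otherwise $(t+u+v)^2\ge0$. Also $u\cdot v=0$, since otherwise $(t+u+2v)^2\ge0$. If $t\cdot u=2$, then $t+u+v$ is a short root orthogonal to $t$, and the face is not inner. If $t\cdot u=0$, the diagram is $B_2+A_1$, and the face is inner.

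In the plane transversal to the face in $t^\perp$, the mirrors trace three lines if the diagram is $A_3$, or is $A_2+A_1$ with $t$ isolated. They trace two lines in the other cases. So six or four tiles surround the face, and repeated use of the first assertion gives the cycles.
\end{proof}

Since $\Delta$ is connected, every vertex of $\Delta$ equals $g^{-1}r$ for some chart $g$. Replacing $C$ by $gC$, we see that $r$ may be taken to be any vertex of $\Delta$.

\subsection{Markings}
A \emph{marking} is a pair $\mu=(t,\phi)$ of a vertex $t\in\Delta$ and an isometry $\phi\colon A_t\to A_r$. There are $|\Delta|\,|F|$ markings. For $\sigma\in G$ and $u\in\Inn(t)$ put
\[
\mu\sigma=(\sigma^{-1}t,\ \phi\circ\sigma),\qquad\mu*u=(t*u,\ \phi\circ x(t,u)).
\]
A chart $g$ induces a marking with $t=g^{-1}r$. By Proposition~\ref{prop:Torelli}, this is a bijection from the set of $\Aut(Y)$-orbits of charts onto the set of markings.

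\begin{lemma}\label{lem:free}
The group $G$ acts freely on the markings. Hence $\Aut(Y)$ acts freely on the set of tiles, with $|\Delta|\,|F|/|G|$ orbits.
\end{lemma}

\begin{proof}
Let $\sigma\in G$ fix $t$ and act trivially on $A_t$. Since $N_k=N\oplus\bigoplus\Z f_i$ and $G_0=1$, we may assume that $N=N_k$, $k\ge1$ and $t\in\Delta_k$. Let $u\in\Delta_k$ be orthogonal to $t$, and put $u'=\sigma u$. Then $N$ contains $\half(u+u')$ or $\half(u+u'+t)$. Suppose $u\ne u'$. As $u\cdot u'\in\{0,2\}$, the set $\{t,u,u'\}$ is negative definite, and the vector in question has square $-1$, $-2$ or $-3$. So it is a short root, contrary to (C3).

Thus $\sigma$ fixes all vertices of $\Delta_k$ not adjacent to $t$. For $k=1$ it fixes the ends of the long arms, for $k=2$ at least four leaves, and for $k=3$ all points or all lines. In these cases $\sigma=1$. For $k=4$ it fixes all lines meeting a given line. The seven lines through a point are not coplanar, so $\sigma$ is a collineation. Every point is the intersection of two fixed lines, so $\sigma=1$.
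\end{proof}

Let $\mathcal G$ be the finite graph whose vertices are the $G$-orbits of markings, and whose oriented edges are the $G$-orbits of pairs $(\mu,u)$ with $\mu=(t,\phi)$ and $u\in\Inn(t)$. Here $(\mu,u)\sigma=(\mu\sigma,\sigma^{-1}u)$. The edge $(\mu,u)$ goes from $\mu$ to $\mu*u$, and its reverse is $(\mu*u,u^-)$. This graph is the quotient by $\Aut(Y)$ of the adjacency graph of the tiles, so it is connected. Choose a spanning tree $\mathcal T$ of $\mathcal G$. The rules
\[
g_{(r,\mathrm{id})}=1,\qquad g_{\mu\sigma}=g_\mu\sigma\quad(\sigma\in G),\qquad g_{\mu*u}=g_\mu\,x(t,u)\quad((\mu,u)\in\mathcal T)
\]
define, for each marking $\mu$, a chart $g_\mu$ that induces it. For every edge of $\mathcal G$ put
\begin{equation}\label{eq:gamma}
\gamma(\mu,u)=g_\mu\;x(t,u)\;g_{\mu*u}^{-1}.
\end{equation}
This isometry depends only on the $G$-orbit of $(\mu,u)$.

\subsection{Main Theorems}
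In the three theorems below, $X$ is any quartic surface with $1\le n\le14$ nodes that satisfies~\eqref{eq:general}. The data $\Pi$, $\Delta$, $G$ are those of Tables~\ref{table:roots} and~\ref{table:cases}.

\begin{theorem}\label{thm:gens}
The group $\Aut(Y)$ is generated by the finitely many isometries $\gamma(\mu,u)$. The union of the $|\Delta|\,|F|/|G|$ tiles $D(g_\mu)$ is a fundamental domain for its action on $\nef$.
\end{theorem}

\begin{theorem}\label{thm:rels}
The following are defining relations for these generators.
\begin{itemize}
\item[$(\mathcal R_0)$] $\gamma(\mu,u)=1$ for the edges of $\mathcal T$.
\item[$(\mathcal R_1)$] $\gamma(\mu,u)\,\gamma(\mu*u,u^-)=1$ for all edges.
\item[$(\mathcal R_2)$] $\gamma(\mu_1,u_1)\cdots\gamma(\mu_j,u_j)=1$ for each cycle $(t_1,u_1),\dots,(t_j,u_j)$ of the form {\rm(a)--(d)} and each marking $\mu_1=(t_1,\phi)$, where $\mu_{i+1}=\mu_i*u_i$. Here $j=4$ or $6$.
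\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:gens} and~\ref{thm:rels}]
The charts $g_\mu x(t,u)$ and $g_{\mu*u}$ induce the same marking, so $\gamma(\mu,u)\in\Aut(Y)$. By Lemma~\ref{lem:free}, the tiles $D(g_\mu)$ form a fundamental domain. By Lemma~\ref{lem:tiles}, the neighbour of $D(g_\mu)$ across the wall given by $u$ is $\gamma(\mu,u)D(g_{\mu*u})$.

Consequently, a path in $\mathcal G$ from the base vertex $(r,\mathrm{id})$ to $\mu$ lifts to a unique path of adjacent tiles from $D(1)$ to $\gamma D(g_\mu)$, where $\gamma$ is the product of the generators along the path. Every path of tiles starting at $D(1)$ arises in this way. Joining $D(1)$ to $\gamma D(1)$ shows that any $\gamma\in\Aut(Y)$ is a product of generators. The relations $\mathcal R_0$ and $\mathcal R_1$ hold by definition, and $\mathcal R_2$ holds by Lemma~\ref{lem:tiles}.

Modulo $\mathcal R_0$ and $\mathcal R_1$, any word in the generators is the word of a closed path at the base vertex. If its value is $1$, the lifted path of tiles is closed. The interior of $\nef$ is convex, and the tessellation is locally finite. Hence this path can be contracted by inserting and deleting back-and-forth steps and loops around inner faces of codimension $2$, as in Poincar\'e's theorem~\cite[Chapter~2]{VS}. By Lemma~\ref{lem:tiles}, these moves change the word by relations $\mathcal R_1$ and $\mathcal R_2$.
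\end{proof}

If $u$ is of type III, then $x(t,u)$ acts trivially on $A_t$, so $\mu*u=\mu$. In this case $\gamma(\mu,u)$ is an involution acting on $S$ as the reflection in a $(-4)$-vector, as do the projections from a node and the Reye involutions of~\cite{DS}.

Let $\widetilde\Delta$ be the universal cover of $\Delta$. Its vertices are the paths $\tau=(r=t_0,\dots,t_j=t)$ without backtracking. Put $g_\tau=x(t_0,t_1)\cdots x(t_{j-1},t_j)$. For $u\in\Inn(t)$ of type II or III, let $[\tau,u]$ be the reflection $g_\tau\,x(t,u)\,g_\tau^{-1}$.

\begin{theorem}\label{thm:Gamma}
The group $\Aut(Y)$ is the kernel of the surjection $\Gamma=W\rtimes\Theta\to F$, where $W$ and $\Theta$ are as follows.
\begin{itemize}
\item[(1)] $W$ is the Coxeter group generated by the involutions $[\tau,u]$, subject to
\[
([\tau,u][\tau,v])^2=1,\quad([\tau,u][\tau,v])^3=1,\quad[\tau,v]=[\tau',v],\quad[\tau,v]=[\tau'',t]
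\]
for the cycles {\rm(a), (b), (c), (d)} at the end point $t$ of $\tau$, respectively. Here $\tau,\tau',\tau''$ is the lift to $\widetilde\Delta$ of the path $t,u,v$ in {\rm(d)}, and $\tau,\tau'$ is the lift of $t,u$ in {\rm(c)}.
\item[(2)] $\Theta=\{\,g_\tau\sigma\mid\sigma\in G,\ \tau\text{ ends at }\sigma r\,\}$ is an extension of $G$ by $\pi_1(\Delta)$. It is isomorphic to $G$ for $n\le12$. For $n=13,14$ it is the amalgam $G_r*_{G_r\cap G_u}G_{\{r,u\}}$ of the stabilizers of the vertex $r$ and of an edge $\{r,u\}$. The three groups have orders $24,8,16$ for $n=13$, and $1152,72,144$ for $n=14$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $W$ be generated by the reflections in those long roots of $N$ that lie in $S$ and whose mirrors meet the interior of $\nef$. These reflections preserve $\nef$, and $W$ is normal in $\Gamma$. An inner wall of a tile lies on such a mirror exactly when it is of type II or III. So the chamber $\Omega$ of $W$ in $\nef$ that contains $D(1)$ is the union of the tiles $D(g_\tau)$. The stabilizer of $\Omega$ in $\Gamma$ is therefore the set $\Theta$ of (2), and $\Gamma=W\rtimes\Theta$.

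Each cycle crosses a wall of type II. So no face of codimension $2$ meets the interior of the convex set $\Omega$. Hence the adjacency graph of the tiles in $\Omega$ is a tree, and $\tau\mapsto D(g_\tau)$ identifies it with $\widetilde\Delta$.

The group $W$ has the Coxeter presentation given by the inner walls of $\Omega$. These walls are convex, so two walls of tiles lying in the same wall of $\Omega$ are joined by a chain of such walls through inner faces of codimension $2$. These are the faces (c) and (d), and they give the stated identifications. Distinct walls of $\Omega$ meet in the interior of $\nef$ along the faces (a) and (b), at angles $\pi/2$ and $\pi/3$. This proves (1).

The projection $\OG(N)'\to G$ sends $g_\tau\sigma$ to $\sigma$. It maps $\Theta$ onto $G$, and its kernel on $\Theta$ is the deck group of $\widetilde\Delta$. For $n=13,14$ the group $G$ is transitive on the oriented edges of $\Delta$, which has $14$ vertices of valency $3$, or $35$ vertices of valency $16$. The action of $\Theta$ on the barycentric subdivision of $\widetilde\Delta$ gives the amalgam.
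\end{proof}

\subsection{Special cases}
\begin{example}
Let $n=14$ and $t=H-P_\ell$. The set $\Inn(t)$ is as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|c}
\text{type}&u&\text{condition}&\text{number}\\ \hline
\mathrm I&H-P_{\ell'}&\ell'\cap\ell=\emptyset&16\\
\mathrm{II}&H-P_{\ell'}&|\ell'\cap\ell|=1&18\\
\mathrm{II}&3H-P_Q-2p_x&x\in\ell\text{ or }\ell\subset Q&48\\
\mathrm{III}&p_x,\quad H-\half P_{V\setminus Q}&x\in\ell,\text{ resp. }\ell\subset Q&6\\
\mathrm{III}&2H-P_Z,\quad3H-P_{V\setminus Z}&|Z\cap\ell|=1&144
\end{array}
\]
Here $F=\OG_6(\F_2)$ has order $23040$. So the fundamental domain consists of $35\cdot23040/8!=20$ tiles, each with $232$ inner walls. For $n=13$ a tile has $3$, $10$ and $5$ inner walls of types I, II and III, and $F\cong\Sp_6(\F_2)$.
\end{example}

Suppose now that $G=1$, so that $\Delta$ is a tree and $\Gamma=W$. Let $W_0\subset W$ be generated by the reflections of type II. Let $W_{\rm long}\subset R(N)$ be generated by the reflections in the long roots of $\Pi$. Then \emph{$W_0$ is the stabilizer of $r$ in $W_{\rm long}$}. Indeed, the retraction $R(N)\to W_{\rm long}$ that kills the reflections in short roots is the identity on $W_0$, kills $W(S)$, and sends the generators of type III to $s_r$. It therefore maps $\OG(S)'$ into $W_0\times\langle s_r\rangle$.

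The generators of type III lie in $\Aut(Y)$, so $W_0\to F$ is onto. Let $K$ be its kernel. For a generator $e=[\tau,u]$ of type III, let $Z_e$ be generated by the $[\tau,v]$ of type II with $u\cdot v=0$. By Theorem~\ref{thm:Gamma}, $W$ is obtained from $W_0$ by amalgamating each $Z_e\times\langle e\rangle$ along $Z_e$. By Bass--Serre theory, $\Aut(Y)$ is then obtained from $K$ by amalgamating
\begin{equation}\label{eq:amalgam}
(K\cap wZ_ew^{-1})\times\Z/2\quad\text{along}\quad K\cap wZ_ew^{-1}
\end{equation}
once for each $e$ and each double coset $KwZ_e\subset W_0$.

\begin{corollary}\label{cor:small}
For $n\le8$ the group $\Aut(Y)$ is given by Table~\ref{table:small}. There $U_j$ is the free product of $j$ groups of order $2$, and $\mathcal D=\Z^7\rtimes\{\pm1\}$.
\end{corollary}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
n&k&W_0&Z_e&|F|&\Aut(Y)\\ \hline
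1&0&1&1&1&U_1\\
2&0&A_1&1&2&U_2\\
3&0&A_2&A_1&6&U_3\\
4&0&A_3+A_1&A_2+A_1&48&U_4\\
5&0&A_5&A_4&720&U_6\\
6&0&D_6&D_5&23040&U_{12}\\
7&0&E_7&E_6&|\Sp_6(\F_2)|&U_{29}\\
8&0&\widetilde E_7&E_7&2^7|\Sp_6(\F_2)|&\mathcal D*U_{64}\\
6\text{ (even)}&1&A_5&A_4&720&U_6\\
7&1&A_5&A_5;\ A_4&720&U_7\\
8&1&D_6+A_1&D_6;\ A_5+A_1&23040&U_{18}\\
8\text{ (even)}&1&\widetilde E_7&E_7&|\Sp_6(\F_2)|&\mathcal D*_{\Z/2}(\Z/2)^2
\end{array}
\]
\caption{The twelve families with $n\le8$}\label{table:small}
\end{table}

\begin{proof}
The types of $W_0$ and of the $Z_e$ are read off from $\Pi$. In view of~\eqref{eq:amalgam}, it remains to find $K$ and $K\cap Z_e$. In eight rows $|W_0|=|F|$, so $K=1$. For $(n,k)=(7,0)$, the group $K$ is the centre of $W(E_7)$. It meets $W(E_6)$ trivially, and there are $28$ double cosets.

For $(8,1)$ with $X$ not even, $K$ is central of order $2$. It is not $W(A_1)$, because a reflection $s_u$ of type II acts on $A_t$ as the transvection in $\bar u$, and $\bar u\notin\{0,\bar t\}$ by (C3). It is not the centre of $W(D_6)$, because $F\cong W(D_6)$ by the row $(6,0)$, and this group has abelianization of order $2$. So $K$ is generated by an element with seven eigenvalues $-1$, which lies in neither $Z_e$. There are $1+16$ double cosets.

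In the two remaining rows $W_0=\Z^7\rtimes W(E_7)$. Since $F$ is finite and not solvable, $K$ contains a lattice of rank $7$, and its image in $W(E_7)=\{\pm1\}\times\Sp_6(\F_2)$ lies in $\{\pm1\}$. If $X$ is even, comparison of orders shows that $K$ is the full preimage of $\{\pm1\}$. Then $K\cap Z_e\cong\Z/2$, and there is one double coset.

If $k=0$, take $r$ orthogonal to $p_9$. The generator of $K$ for $(7,0)$, extended by the identity on $p_9$, lies in $K$, so again $K\cong\mathcal D$. The only pair of type III is $(t,u)=(p_8-p_9,p_9)$. The central involution of the corresponding $W(E_7)$ sends $H$ to $8H-3(p_1+\dots+p_7)$, so it moves the class of $H/2$ in $A_t$. Hence $K\cap Z_e=1$, and there are $64$ double cosets.
\end{proof}

For $n=15,16$ the group $\Aut(Y)$ is generated by involutions~(\cite{DS},~\cite{Ohashi}), and by Corollary~\ref{cor:small} the same is true for $n\le8$. This does not hold for all families.

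\begin{proposition}\label{prop:noinv}
If $(n,k)=(10,0)$, then $\Aut(Y)$ is not generated by involutions.
\end{proposition}

\begin{proof}
The characteristic root $u=(3;1^{11})$ is orthogonal to $\Delta$, so $W_0$ acts on $\Z u$ by a sign. Compose this with the retraction $W\to W_0$ that kills the generators of type III. We get a character $\epsilon$ of $\Gamma$ with $\epsilon(s_u)=-1$.

The image of $s_u$ in $F=\OG_{10}(\F_2)$ is the transvection in the vector $(1,\dots,1)$. Choose a totally isotropic subspace of dimension $3$ containing this vector. The product of the seven transvections in its non-zero vectors is $1$. The other six are conjugate, since $F$ is transitive on the vectors of weight $2$, $4$, $6$ or $8$. So every character $F\to\{\pm1\}$ kills the image of $s_u$. Hence $\epsilon$ is non-trivial on $\Aut(Y)$.

Suppose that $\epsilon$ is $-1$ on an involution of $Y$. Its image $g$ in $W_0$ is an involution of $Y$ with $gu=-u$. Write $S=L(2)$, where $|\det L|=2$, and let $L_\pm$ be the eigenlattices of $g$ in $L$. If $g$ is symplectic, then $L_-\cong E_8$~\cite[Chapter~15]{Huybrechts}. Otherwise $L_+(2)$ is the invariant part of $H^2(Y,\Z)$, so it is $2$-elementary. Then $L_+$ is unimodular and $L=L_+\oplus L_-$. The lattice $L_-$ is negative definite, of determinant $\pm2$ and rank at most $10$, and it has no vector of square $-1$ because $g$ fixes an ample class. It is the complement of a root in a definite unimodular lattice of rank at most $11$, so it is $A_1$, $E_7$ or $E_8\oplus A_1$.

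Every $(-4)$-vector $v$ of $N_0$ is a long root, and so $u\cdot v\in4\Z$ because $u$ is characteristic. Thus $u$ lies in no component $E_7$ or $E_8$ of $L_-$. It follows that $u$ spans an orthogonal summand of $S$, that is, $u/4\in S^\vee$. By~\eqref{eq:AS} we get $u/2\equiv h/2 \bmod S$, so $\bar u=\bar r$. This is a contradiction, since $r$ is not characteristic.
\end{proof}

\end{document}
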